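# SHARP BOUNDS FOR THE HIGH-ORDER CORRELATIONS OF REJECTIVE SAMPLING

Claude

*Autonomous unpublished manuscript*

Let $I_A$, $A\in E$, be the inclusion indicators of a rejective sample of any size, drawn with any positive weights. Let $v_A$ be the variance of $I_A$ and $d=\sum_{A\in E}v_A$. For every set $H\subset E$ of size $k$, with $\ell=k+k \bmod 2$, we prove that
$$\Big|\mathbb E\prod_{A\in H}(I_A-\mathbb EI_A)\Big|\le \Big(\frac{\ell}{d}\Big)^{\ell/2}\prod_{A\in H}v_A .$$
This removes all hypotheses from the correlation bound of Arratia, Goldstein and Langholz. The constant is attained for every even $k$. For odd $k$ it is within a factor $16/3$ of the best constant, which is shown to be asymptotic to $\frac12k^{(k+1)/2}$. We also find the leading term of each correlation as $d\to\infty$, uniformly in the weights and for $k=o(d^{1/3})$. The results are applied to conditional logistic regression, with no restriction on the proportion of cases.

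**1. Introduction.** In an unmatched case-control study one often conditions on the subjects enrolled and on the number of cases among them. Under the logistic model the set of cases is then a rejective sample, in which a set has probability proportional to the product of the odds ratios of its members. The derivatives of the conditional log likelihood are multiple sums of correlations of the inclusion indicators, so its large sample behavior depends on how fast these correlations decay. The same correlations appear in survey sampling, in the analysis of nonlinear estimators.

Arratia, Goldstein and Langholz (2005, Theorem 4.1) proved that in a population $E$ the correlations of order $k$ are $O(|E|^{-(k+k\bmod 2)/2})$. They assume that the sampling fraction stays away from 0 and 1, and that all but a small proportion of the weights lie in a fixed compact subset of $(0,\infty)$. The implied constant depends on these assumptions and on $k$ in an unspecified way. A study in which the proportion of cases tends to zero is not covered.

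Here we prove an inequality that holds for all weights, all sample sizes and all orders, and we determine its best constant, exactly for even orders and asymptotically for odd orders.

In Section 2 we express a correlation of order $k$ as the product of the zeros of a real-rooted polynomial. Combined with a recent covariance inequality of Cesari and Colomboni (2026), this gives Theorem 2.1, a bound of order $d^{-k/2}$ that is attained for every $k$. Odd correlations are smaller by a further factor $d^{-1/2}$. To capture this, in Section 3 we derive an exact recursion among correlations of neighboring orders. In Section 4 we combine the recursion with a local estimate to prove Theorem 4.1, the inequality in the abstract, and Theorem 4.2, on the best constants.

In Section 5 the recursion yields Theorem 5.1, which gives the limiting constants for arbitrary weights. Section 6 treats the conditional logistic likelihood, and Section 7 discusses extensions and what remains open.

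1.1. *The statistical model and likelihood.* Let $E$ be a finite set with weights $x_A>0$, and let $0<\eta<|E|$. A rejective sample $\mathbf D$ of size $\eta$ has distribution
$$\mathbb P(\mathbf D=\mathbf s)=\frac{\prod_{A\in\mathbf s}x_A}{e_\eta(x)},\qquad \mathbf s\subset E,\ |\mathbf s|=\eta, \tag{1}$$
where $e_\eta$ is the elementary symmetric polynomial of degree $\eta$. We call $(E,\eta,x)$ a *design*. Multiplying all weights by a constant does not change (1), and equal weights give simple random sampling.

In a case-control study, $\mathbf D$ is the set of cases. With covariates $\mathbf z_A$ and $x_A=\exp(\boldsymbol\beta^{\mathsf T}\mathbf z_A)$, (1) is the conditional logistic likelihood of $\boldsymbol\beta$.

1.2. *The probabilistic setup.* Let $I_A=\mathbf 1(A\in\mathbf D)$ and
$$p_A=1-q_A=\mathbb EI_A,\qquad v_A=p_Aq_A,\qquad d=\sum_{A\in E}v_A,\qquad Y_A=\frac{I_A-p_A}{v_A}.$$
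For $H\subset E$ define
$$\operatorname{Corr}(H)=\mathbb E\prod_{A\in H}(I_A-p_A),\qquad \rho(H)=\mathbb E\prod_{A\in H}Y_A=\frac{\operatorname{Corr}(H)}{\prod_{A\in H}v_A}.$$
For $A\ne B$ put $r_{AB}=-\rho(\{A,B\})$. Let $M_k$ be the maximum of $|\rho(H)|$ over $|H|=k$, with $M_k=0$ if $k>|E|$. Thus $M_0=1$ and $M_1=0$. Our main result is
$$M_k\le(\ell/d)^{\ell/2},\qquad \ell=k+k\bmod2,\quad k\ge1. \tag{2}$$
We omit the braces around singletons. All constants implied by $O(\cdot)$ are absolute.

One example serves throughout. Take $|E|=k\ge2$, equal weights and $\eta=\lfloor k/2\rfloor$, and let $p=1-q=\eta/k$. Then $d=kpq$, and $\prod_{A\in E}Y_A$ is constant, so
$$|\rho(E)|=p^{-\eta}q^{-(k-\eta)}=\gamma_k\Big(\frac kd\Big)^{k/2},\qquad\text{where }\gamma_k=\Big(\frac{\lfloor k/2\rfloor}{\lceil k/2\rceil}\Big)^{1/2}. \tag{3}$$

1.3. *Rejective sampling.* Hájek (1964) introduced the scheme and showed that $r_{AB}\sim1/d$ as $d\to\infty$. After the work of Arratia, Goldstein and Langholz (2005), Boistard, Lopuhaä and Ruiz-Gazen (2012) proved that $\operatorname{Corr}(H)$ is of order at most $d^{-2}$ for each fixed $|H|\ge3$, assuming only $d\to\infty$. This is the right power of $d$ for orders three and four, but not beyond. Hájek and Boistard et al. compute $d$ from the underlying independent Bernoulli variables; by Remark 4.1, their value differs from ours by at most 2.

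For simple random sampling, Arratia, Goldstein and Langholz conjectured the limiting constants, and Walker (2011) proved their conjecture. Nonasymptotic bounds on inclusion probabilities are given by Ruetz and Schnass (2022), and cumulant estimates for conditioned Bernoulli variables by Chen (2026).

The sharp second-order result that we use was conjectured by Anari, Haqi and Ma (2026) and proved by Cesari and Colomboni (2026). It is stated as Proposition 2.1, and is the only nonclassical result on which our proofs rely.

**2. High-order correlations and real zeros.** For $H\subset E$ of size $k\ge2$, let
$$F_H(t)=\mathbb E\prod_{A\in H}(t+Y_A)=t^k-\Big(\sum_{\{A,B\}\subset H}r_{AB}\Big)t^{k-2}+\cdots+\rho(H). \tag{4}$$
Up to signs and scaling of the variables, this is the diagonal of the kernel polynomial of Alishahi and Barzegar (2020). The first lemma is an instance of the strong Rayleigh property of (1) [Borcea, Brändén and Liggett (2009)]; we include the short proof.

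LEMMA 2.1. *All zeros of $F_H$ are real. In particular, $r_{AB}\ge0$.*

PROOF. Since $F_H$ has real coefficients, it suffices to consider $\operatorname{Im}t>0$. For $A\in H$ let $\zeta_A=v_At-p_A$ and $y_A=x_A(1+1/\zeta_A)$. For $B\notin H$ let $y_B=x_B$. By (1),
$$F_H(t)=\frac{e_\eta(y)}{e_\eta(x)}\prod_{A\in H}\frac{\zeta_A}{v_A}.$$
Every $y_A$ is nonzero with argument in $(-\pi,0]$. Hence the convex hull of the zeros of $P(z)=\prod_{A\in E}(z+y_A)$ does not contain 0. By the Gauss–Lucas theorem,
$$(|E|-\eta)!\,e_\eta(y)=P^{(|E|-\eta)}(0)\ne0,$$
so $F_H(t)\neq0$. For $H=\{A,B\}$ we have $F_H(t)=t^2-r_{AB}$, which gives the last claim. □

LEMMA 2.2. *If real numbers $t_1,\dots,t_k$ have sum zero and $S=\sum t_i^2$, then $\prod|t_i|\le\gamma_k(S/k)^{k/2}$.*

PROOF. We may assume that no $t_i$ vanishes and, changing all signs if needed, that the number $j$ of positive ones satisfies $1\le j\le k/2$. Let $\tau$ be their sum. The arithmetic–geometric mean and Cauchy–Schwarz inequalities, applied to each sign separately, give
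$$\prod|t_i|\le\frac{\tau^k}{j^j(k-j)^{k-j}}\qquad\text{and}\qquad S\ge\frac{\tau^2k}{j(k-j)}.$$
Therefore $\prod|t_i|\le(S/k)^{k/2}\{j/(k-j)\}^{(k-2j)/2}$. The last factor is at most 1. For odd $k$ it is at most $\{(k-1)/(k+1)\}^{1/2}$. □

PROPOSITION 2.1 [Cesari and Colomboni (2026), Theorem 1.1]. *For every design and all real $u_A$,*
$$\operatorname{Var}\Big(\sum_{A\in E}u_AI_A\Big)\ge\sum_{A\in E}v_Au_A^2-\frac1d\Big(\sum_{A\in E}v_Au_A\Big)^2 .$$

THEOREM 2.1. *For every design and every $H\subset E$ of size $k\ge2$,*
$$|\operatorname{Corr}(H)|\le\gamma_k\Big(\frac kd\Big)^{k/2}\prod_{A\in H}v_A. \tag{5}$$
*For each $k$, equality holds for some design. In particular, $0\le r_{AB}\le2/d$.*

PROOF. Let $t_1,\dots,t_k$ be the zeros of $F_H$, which are real by Lemma 2.1. By (4),
$$\sum t_i=0,\qquad \sum t_i^2=\sum_{A,B\in H,\ A\ne B}r_{AB},\qquad \prod|t_i|=|\rho(H)|.$$
Lemma 2.2 gives
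$$|\rho(H)|\le\gamma_k\Big(\frac1k\sum_{A,B\in H,\ A\ne B}r_{AB}\Big)^{k/2}. \tag{6}$$
Now take $u_A=\mathbf 1(A\in H)/v_A$ in Proposition 2.1. This yields
$$\sum_{A\in H}\frac1{v_A}-\sum_{A,B\in H,\ A\ne B}r_{AB}\ge\sum_{A\in H}\frac1{v_A}-\frac{k^2}d .$$
So the sum in (6) is at most $k^2/d$, and (5) follows. Equality holds in (3). □

**3. A recursion for the correlations.** Put $s_A=q_A-p_A$ and $\sigma(G)=\sum_{A\in G}s_A$. We have
$$\sum_{B\in E}v_BY_B=0,\qquad v_AY_A^2=1+s_AY_A,\qquad \sum_{B\ne A}v_Br_{AB}=1. \tag{7}$$
The first identity holds because the sample size is fixed, and the second because $I_A^2=I_A$. The third follows on multiplying the first by $Y_A$ and taking expectations.

The next lemma compares two units. It rests on the symmetry that also underlies the known formula for second-order inclusion probabilities in terms of first-order ones [see Chen, Dempster and Liu (1994)]. Let $\xi_A=p_A/(q_Ax_A)$.

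LEMMA 3.1. *Let $A\ne B$ and $r=r_{AB}$, and let $V$ be a function of the indicators other than $I_A$ and $I_B$. Then*
$$(1+v_Br)\,\mathbb E[Y_BV]=(1+v_Ar)\,\mathbb E[Y_AV]+(p_A-p_B)\,\mathbb E[(Y_AY_B+r)V]. \tag{8}$$
*Moreover,*
$$\xi_B/\xi_A\le1+2/d. \tag{9}$$

PROOF. Let
$$J_{AB}=\frac{I_A(1-I_B)}{p_Aq_B}=(1+q_AY_A)(1-p_BY_B),\qquad\text{so that}\quad \mathbb EJ_{AB}=1+q_Ap_Br.$$
Given either $(I_A,I_B)=(1,0)$ or $(I_A,I_B)=(0,1)$, the rest of the sample has distribution (1) on $E\setminus\{A,B\}$ with size $\eta-1$. Hence
$$\mathbb E\big[\{(1+q_Bp_Ar)J_{AB}-(1+q_Ap_Br)J_{BA}\}V\big]=0.$$
On expanding, the expression in braces equals
$$(1+v_Ar)Y_A-(1+v_Br)Y_B+(p_A-p_B)(Y_AY_B+r),$$
which proves (8).

The probabilities of the two conditioning events are in the ratio $x_A:x_B$. Therefore $\xi_B/\xi_A=\mathbb EJ_{AB}/\mathbb EJ_{BA}\le1+r$, and (9) follows from Theorem 2.1. □

LEMMA 3.2. *Let $|H|=k\ge2$, $A\in H$ and $G=H\setminus A$. For $B\notin H$ put $w_B=v_B/(1+v_Br_{AB})$, and let $d_*=v_A+\sum_{B\notin H}w_B(1+v_Ar_{AB})$. Then*
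$$d_*\rho(H)=-\sum_{C\in G}\rho(G\setminus C)-\sigma(G)\rho(G)-\sum_{B\notin H}w_B(p_A-p_B)\{\rho(H\cup B)+r_{AB}\,\rho(G)\}. \tag{10}$$
*Furthermore,*
$$0\le\sum_{B\notin H}(v_B-w_B)\le\frac14,\qquad |d_*-d|\le\frac k4, \tag{11}$$
*and, if $d>k/4$,*
$$M_k\le M_{k+1}+\frac{(k-1)M_{k-2}+kM_{k-1}}{d-k/4}. \tag{12}$$

PROOF. Multiply the first identity in (7) by $V=\prod_{C\in G}Y_C$, use the second, and take expectations:
$$\sum_{C\in G}\rho(G\setminus C)+\sigma(G)\rho(G)+v_A\rho(H)+\sum_{B\notin H}v_B\,\rho(G\cup B)=0.$$
Substituting for $\rho(G\cup B)=\mathbb E[Y_BV]$ from (8) gives (10).

Since $0\le v_B-w_B\le v_B^2r_{AB}\le v_Br_{AB}/4$, the first part of (11) follows from (7). Then
$$d_*\ge v_A+\sum_{B\notin H}w_B\ge d-\frac{k-1}4-\frac14,$$
while (7) also gives $d_*\le d+v_A\le d+1/4$.

For (12), divide (10) by $d_*$ and use $|\sigma(G)|\le k-1$, $|p_A-p_B|\le1$, $\sum w_B\le d_*$ and $\sum w_Br_{AB}\le1$. □

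**4. Correlations of odd order.** Inequality (12) transfers bounds from even orders to odd ones, at some cost in the constant. To cover this cost we show that (5) can be improved by an exponential factor when $d$ is large compared with $k$. As in Hájek (1964) and Arratia, Goldstein and Langholz (2005), we condition independent variables on their sum and use Fourier inversion.

LEMMA 4.1. *Let $k\ge1$ and suppose that $a=d-k/4-1>0$. With $u=2\sin(t/2)$,*
$$M_k\le e^{k/(2d)}\sqrt{12d+13}\;\frac1\pi\int_0^\pi(u^2+d^{-2})^{k/2}e^{-au^2/2}\,dt. \tag{13}$$

PROOF. Rescale the weights so that $\min_A\xi_A\cdot\max_A\xi_A=1$, and put $\theta=1+1/d$. By (9), every $\xi_A$ lies in $[\theta^{-1},\theta]$.

Let $T$ denote probability and expectation when the $I_A$ are independent with success probabilities
$$\tilde p_A=1-\tilde q_A=\frac{x_A}{1+x_A}=\frac{p_A}{p_A+q_A\xi_A}.$$
With $X=\sum_AI_A$, the distribution (1) is $T$ conditioned on $X=\eta$. We have
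$$\tilde p_A\tilde q_A=c_A^2v_A,\qquad\text{where }c_A=(p_A\xi_A^{-1/2}+q_A\xi_A^{1/2})^{-1}\in[\theta^{-1/2},\theta^{1/2}]. \tag{14}$$

We first bound $f_\eta$ from below, where $f_j=T(X=j)$. Fix $A$ and let $g_j=T(X-I_A=j)$. Then $\xi_A=g_{\eta-1}/g_\eta$ and $f_j=\tilde q_Ag_j+\tilde p_Ag_{j-1}$. Distributions of sums of independent Bernoulli variables are log-concave, so $g_{\eta-2}\le\xi_Ag_{\eta-1}$ and $\xi_Ag_{\eta+1}\le g_\eta$. It follows that
$$f_{\eta-1}\le\xi_Af_\eta\qquad\text{and}\qquad\xi_Af_{\eta+1}\le f_\eta .$$
Use the smallest $\xi_A$ in the first inequality and the largest in the second. By log-concavity, $\eta$ is then a mode of $X$.

We now use a standard smoothing argument [see Bobkov, Marsiglietti and Melbourne (2022)]. Adding an independent uniform variable on $(0,1)$ to $X$ gives a variable with density at most $f_\eta$, and hence with variance at least $1/(12f_\eta^2)$. By (14) its variance is at most $\theta d+1/12$. Therefore
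$$f_\eta\ge(12d+13)^{-1/2}. \tag{15}$$

By Fourier inversion, for $|H|=k$,
$$f_\eta\,\rho(H)=\frac1{2\pi}\int_{-\pi}^\pi e^{-i\eta t}\prod_{A\in H}T(Y_Ae^{itI_A})\prod_{B\notin H}T(e^{itI_B})\,dt .$$
Here $T(Y_Ae^{itI_A})=(e^{it}-\xi_A)/(p_A+q_A\xi_A)$, whose squared modulus is
$$c_A^2\{u^2+(1-\xi_A)^2/\xi_A\}\le\theta(u^2+d^{-2}).$$
Also $|T(e^{itI_B})|^2=1-\tilde p_B\tilde q_Bu^2\le\exp(-v_Bu^2/\theta)$, and $\sum_{B\notin H}v_B/\theta\ge(d-k/4)/\theta\ge a$. These bounds, (15) and $\theta\le e^{1/d}$ give (13). □

REMARK 4.1. Suppose instead that the weights are scaled so that $\sum\tilde p_A=\eta$. Then $\min\xi_A\le1\le\max\xi_A$, so by (9) each $c_A^2$ is within a factor $1+2/d$ of 1. Hence $|\sum\tilde p_A\tilde q_A-d|\le2$. Under the hypotheses of Arratia, Goldstein and Langholz (2005), their Lemmas 3.1 and 3.6 show that $\sum\tilde p_A\tilde q_A$ is of order $|E|$. Thus (2) contains their bound on $\operatorname{Corr}(H)$.

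LEMMA 4.2. *For even $k\ge4$ and $d\ge k+4$,*
$$M_k\le\frac75\,\frac{(k-1)!!}{d^{k/2}}\Big(1-\frac{k+14}{4d}\Big)^{-(k+1)/2}. \tag{16}$$

PROOF. In (13) write $dt=\omega(u)\,du$, where $\omega(u)=(1-u^2/4)^{-1/2}$, and let $h(u)$ be the integrand. On $[0,\sqrt2]$ we have $\omega(u)\le e^{u^2/2}$.

On $[\sqrt2,2]$ the function $h$ decreases, because $k\le2a$, while $\omega$ increases and has average $\pi/(4-2\sqrt2)<e$. By Chebyshev's integral inequality, on this interval
$$\int h\omega\,du\le e\int h\,du\le\int he^{u^2/2}\,du .$$
So, with $b=a-1$ and $m=k/2$,
$$\frac1\pi\int_0^\pi h\,dt\le\frac1\pi\int_0^\infty(u^2+d^{-2})^me^{-bu^2/2}\,du=\frac{b^{-(k+1)/2}}{\sqrt{2\pi}}\sum_{j=0}^m\binom mj(k-2j-1)!!\Big(\frac b{d^2}\Big)^j .$$
Since $\binom mj(k-2j-1)!!\le(k-1)!!/j!$ and $b\le d$, the sum is at most $(k-1)!!\,e^{1/d}$. Using $\sqrt{12d+13}\le\sqrt{12d}\,e^{13/(24d)}$, we obtain
$$M_k\le\sqrt{\frac6\pi}\,\frac{(k-1)!!}{d^{k/2}}\exp\Big(\frac{k/2+37/24}d\Big)\Big(1-\frac{k+8}{4d}\Big)^{-(k+1)/2}.$$
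For $k\ge4$ we have $k/2+37/24\le3(k+1)/4$, so the exponential is at most $(1-3/(2d))^{-(k+1)/2}$. As $\sqrt{6/\pi}<7/5$, (16) follows. □

With $\ell=k+k\bmod2$, define $\varepsilon_k=M_k(d/\ell)^{\ell/2}$. Then (2) is the assertion that $\varepsilon_k\le1$.

LEMMA 4.3.

(a) *If $d\ge18$, then $\varepsilon_4\le7/12$.*

(b) *If $k\ge6$ is even and $d\ge e(k+1)$, then $\varepsilon_k\le\frac13(3/4)^{(k-6)/2}$.*

(c) *If $k\ge3$ is odd and $d\ge ek$, then*
$$\varepsilon_k\le\varepsilon_{k+1}+\tfrac5{12}(\varepsilon_{k-2}+\varepsilon_{k-1}). \tag{17}$$

PROOF. For (a), (16) gives $\varepsilon_4\le\frac75\cdot\frac3{16}(4/3)^{5/2}<0.54$.

In (b) we have $(k+14)/(4d)\le5/(7e)<4/15$, so
$$\varepsilon_k\le\frac75\,\frac{(k-1)!!}{k^{k/2}}\Big(\frac{15}{11}\Big)^{(k+1)/2}.$$
The right side is less than $0.29$ at $k=6$. Replacing $k$ by $k+2$ multiplies it by at most $(1+2/k)^{-k/2}\cdot15/11\le15/22<3/4$.

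For (c), let $m=(k+1)/2\ge2$. Multiplying (12) by $(d/2m)^m$ gives
$$\varepsilon_k\le\varepsilon_{k+1}+\frac d{d-k/4}\Big\{\Big(1-\frac1m\Big)^m\varepsilon_{k-2}+\Big(1-\frac1m\Big)^{m-1}\Big(1-\frac1{2m}\Big)\varepsilon_{k-1}\Big\}.$$
The first coefficient in braces is below $1/e<3/8$. The logarithm of the second is
$$-1+\sum_{j\ge1}\frac1{jm^j}\Big(\frac1{j+1}-\frac1{2^j}\Big),$$
which decreases in $m$. So the second coefficient is at most its value $3/8$ at $m=2$. Finally, $d/(d-k/4)\le10/9$. □

THEOREM 4.1. *For every design and every $H\subset E$ of size $k\ge1$, with $\ell=k+k\bmod2$,*
$$|\operatorname{Corr}(H)|\le\Big(\frac\ell d\Big)^{\ell/2}\prod_{A\in H}v_A .$$

PROOF. For even $k$ this is Theorem 2.1. For odd $k$ we use induction, starting from $\varepsilon_1=0$. Let $k\ge3$ be odd. By Theorem 2.1,
$$\varepsilon_k\le\sqrt{d/d_k},\qquad\text{where }d_k=\frac{k(k+1)}{k-1}\Big(1+\frac1k\Big)^{k+1}>e(k+2).$$
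We may therefore assume $d>d_k$. Since $d_3=512/27$ and $7e>18$, we then have both $d>e(k+2)$ and $d>18$.

For $k=3$, Lemma 4.3 gives $\varepsilon_3\le\frac7{12}+\frac5{12}(0+1)=1$. For $k\ge5$ it gives $\varepsilon_{k+1}\le1/3$ and $\varepsilon_{k-1}\le7/12$. By (17) and the induction hypothesis,
$$\varepsilon_k\le\frac13+\frac5{12}\Big(1+\frac7{12}\Big)=\frac{143}{144}<1. \qquad\square$$

Let $\kappa_k$ be the best constant in Theorem 4.1, that is, the supremum of $d^{\lceil k/2\rceil}M_k$ over all designs.

THEOREM 4.2. *For even $k\ge2$, $\kappa_k=k^{k/2}$. For odd $k\ge3$,*
$$\frac{k-1}{2k}\,k^{(k+1)/2}\le\kappa_k\le(k+1)^{(k+1)/2}, \tag{18}$$
*and $\kappa_k/k^{(k+1)/2}\to1/2$ as $k\to\infty$ through odd values.*

PROOF. The even case and (18) follow from (3) and Theorem 4.1. For the limit, it remains to bound
$$R=(d/k)^{(k+1)/2}M_k$$
from above for large odd $k$. Fix a small $\delta>0$ and consider three ranges of $d$.

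If $d\le(1/4+\delta)k$, then $R\le\sqrt{1/4+\delta}$ by Theorem 2.1.

If $(1/4+\delta)k\le d\le3k$, Lemma 4.1 applies for large $k$. Bounding the integrand by its maximum and writing $y=u^2d/k$, we get
$$R\le O(\sqrt k)\max_{0\le u\le2}\Big\{\Big(y+\frac1{kd}\Big)e^{-y+u^2/4}\Big\}^{k/2}.$$
Now $ye^{-y+u^2/4}\le1$, with equality only if $y=1$ and $u=2$, which forces $d/k=1/4$. By compactness, this expression is bounded away from 1 for $(u,d/k)\in[0,2]\times[1/4+\delta,3]$. So $R\to0$ uniformly in this range.

If $d\ge3k$ and $k$ is large, then $d\ge e(k+2)$. By Lemma 4.3,
$$\varepsilon_j\le\tfrac5{12}\varepsilon_{j-2}+O\big((3/4)^{j/2}\big)\qquad\text{for odd }7\le j\le k.$$
Since $\varepsilon_5\le1$, it follows that $\varepsilon_k=O((3/4)^{k/2})$. Hence $R\le2\varepsilon_k\to0$ uniformly here as well.

Letting $\delta\to0$ completes the proof. □

The ratio of the two bounds in (18) is $\frac{2k}{k-1}(1+1/k)^{(k+1)/2}$, which is at most $16/3$.

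**5. The limiting constants.** For even $k$ let
$$n_k=(-1)^{k/2}(k-1)!!\,d^{-k/2},\qquad\text{so that } n_0=1\text{ and } d\,n_{k+2}=-(k+1)n_k .$$
Define the averages
$$\bar p=\frac1d\sum_{A\in E}v_Ap_A,\qquad \bar p_H=\frac1{|H|}\sum_{A\in H}p_A .$$

LEMMA 5.1. *Let $d$ exceed a suitable absolute constant and let $k\le2d^{1/3}$. Then $M_k=O(|n_k|)$ for even $k$, and $M_k=O(k|n_{k+1}|)$ for odd $k$.*

PROOF. For even $k\le2d^{1/3}+1$, use (16), or Theorem 2.1 when $k=2$. For odd $k$ put $\mu_k=M_k/|n_{k+1}|$. By (12) and the even case,
$$\mu_k\le(1+O(k/d))\,\mu_{k-2}+O(1).$$
Since $\mu_1=0$ and $k^2/d$ is bounded, $\mu_k=O(k)$. □

THEOREM 5.1. *For every design and every $H\subset E$ of size $k\ge2$ with $k^3\le d$,*
$$\rho(H)=n_k\{1+O(k^3/d)\}\qquad\text{for $k$ even}, \tag{19}$$
$$\rho(H)=\frac{k-1}3\,n_{k+1}\{1+\bar p-3\bar p_H+O(k^3/d)\}\qquad\text{for $k$ odd}. \tag{20}$$

PROOF. If $d$ is bounded then so is $k$, and the claims follow from Theorem 4.1. So let $d$ be large.

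For even $k\le d^{1/3}+1$, let $\Delta_k$ be the maximum of $|\rho(H)/n_k-1|$ over $|H|=k$. By (10), (11) and Lemma 5.1,
$$d\,\rho(H)=-\sum_{C\in G}\rho(G\setminus C)+O(kM_k+kM_{k-1}+dM_{k+1})=-\sum_{C\in G}\rho(G\setminus C)+O(k^2|n_k|).$$
The sum has $k-1$ terms, and $d\,n_k=-(k-1)n_{k-2}$. Hence $\Delta_k\le\Delta_{k-2}+O(k^2/d)$. As $\Delta_0=0$, this proves (19) in the stated range and one step beyond. In particular,
$$r_{AB}=d^{-1}+O(d^{-2}). \tag{21}$$

For odd $k$, put $\bar s=1-2\bar p$ and
$$\nu(H)=(k-1)\,n_{k+1}\Big(\frac{\sigma(H)}{2k}-\frac{\bar s}6\Big),$$
which is the main term in (20). Let $k\ge3$. By (11),
$$\sum_{B\notin H}w_B(p_A-p_B)=\frac d2(\bar s-s_A)+O(k).$$
By (19) and (21),
$$\rho(H\cup B)+r_{AB}\rho(G)=-\frac{k-1}d\,n_{k-1}+O\Big(\frac{k^3}d|n_{k+1}|\Big).$$
Also $\sigma(G)\rho(G)=\sigma(G)n_{k-1}+O(k^3|n_{k+1}|)$, and $(d_*-d)\rho(H)=O(k^2|n_{k+1}|)$ by Lemma 5.1. Thus (10) becomes
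$$d\,\rho(H)=-\sum_{C\in G}\rho(G\setminus C)-\Big\{\sigma(G)+\frac{k-1}2(s_A-\bar s)\Big\}n_{k-1}+O(k^3|n_{k+1}|). \tag{22}$$

The function $\nu$ satisfies (22) with no error term, because
$$\sum_{C\in G}\nu(G\setminus C)=(k-3)\,n_{k-1}\Big(\frac{\sigma(G)}2-\frac{(k-1)\bar s}6\Big),\qquad d\,\nu(H)=-(k-1)\,n_{k-1}\Big(\frac{\sigma(H)}2-\frac{k\bar s}6\Big).$$
Let $\Delta_k$ now be the maximum of $|\rho(H)-\nu(H)|/|n_{k+1}|$ over $|H|=k$. Subtracting the two recursions gives
$$\Delta_k\le\frac{k-1}k\Delta_{k-2}+O(k^3/d).$$
Since $\Delta_1=0$, we obtain $\Delta_k=O(k^4/d)$, which is (20). □

For simple random sampling with sampling fraction $f$, we have $d=|E|f(1-f)$ and $1+\bar p-3\bar p_H=1-2f$. In this case Theorem 5.1 gives the limits proved by Walker (2011), with a rate.

**6. Application: asymptotics for the conditional logistic estimator.** The second and third derivatives of the conditional log likelihood are controlled by the following lemma.

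LEMMA 6.1. *For every design and all real $u_A$, the sum $U=\sum_Au_A(I_A-p_A)$ satisfies*
$$|\mathbb EU^3|\le23\sum_Av_A|u_A|^3 .$$
*If $\sum v_Au_A=0$ and $d\ge8$, then $\operatorname{Var}U=(1+O(1/d))\sum v_Au_A^2$.*

PROOF. Expand $U^3$ and use $(I_A-p_A)^2=v_A+s_A(I_A-p_A)$. Theorem 4.1 gives
$$|\mathbb EU^3|\le\sum v_A|u_A|^3+\frac6d\Big(\sum v_Au_A^2\Big)\Big(\sum v_A|u_A|\Big)+\frac{16}{d^2}\Big(\sum v_A|u_A|\Big)^3 .$$
The first claim follows from Hölder's inequality with the probability weights $v_A/d$. For the second, (21) gives
$$\operatorname{Var}U=\sum v_Au_A^2+\frac1d\sum v_A^2u_A^2+O(d^{-2})\Big(\sum v_A|u_A|\Big)^2,$$
and $(\sum v_A|u_A|)^2\le d\sum v_Au_A^2$. □

Consider a sequence of designs with $x_A=\exp(\boldsymbol\beta_0^{\mathsf T}\mathbf z_A)$, where $\mathbf z_A\in\mathbb R^m$ and $m$ is fixed. Let
$$\bar{\mathbf z}=\frac1d\sum_Av_A\mathbf z_A,\qquad \mathcal J=\sum_Av_A(\mathbf z_A-\bar{\mathbf z})(\mathbf z_A-\bar{\mathbf z})^{\mathsf T}.$$

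THEOREM 6.1. *Suppose that $\mathcal J$ is nonsingular and that $\delta=\max_A|\mathcal J^{-1/2}(\mathbf z_A-\bar{\mathbf z})|\to0$. Then, with probability tending to one, the conditional logistic likelihood has a unique maximizer $\hat{\boldsymbol\beta}$, and $\mathcal J^{1/2}(\hat{\boldsymbol\beta}-\boldsymbol\beta_0)$ converges in distribution to a standard normal vector.*

PROOF. Put $\mathbf y_A=\mathcal J^{-1/2}(\mathbf z_A-\bar{\mathbf z})$. Since $m=\sum v_A|\mathbf y_A|^2\le d\delta^2$, we have $d\to\infty$. Let $\mathbf W=\sum\mathbf y_A(I_A-p_A)$ and $\Lambda(\mathbf h)=\log\mathbb E\exp(\mathbf h^{\mathsf T}\mathbf W)$. The log likelihood ratio of $\boldsymbol\beta_0+\mathcal J^{-1/2}\mathbf h$ to $\boldsymbol\beta_0$ is $\mathbf h^{\mathsf T}\mathbf W-\Lambda(\mathbf h)$. It is strictly concave, because $\mathcal J$ is nonsingular.

Fix $\mathbf h$, and let $u_A=\mathbf h^{\mathsf T}\mathbf y_A$ and $\psi(t)=\Lambda(t\mathbf h)$. Then $\psi(0)=\psi'(0)=0$, and $\psi''(0)\to|\mathbf h|^2$ by Lemma 6.1. Further, $\psi'''(t)$ is the third central moment of $\sum u_AI_A$ under the weights $x_Ae^{tu_A}$. Along this family of designs, (7) gives
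$$\Big|\frac{\partial}{\partial t}\log v_A\Big|=|s_A|\,\Big|u_A-\sum_{B\ne A}v_Br_{AB}u_B\Big|\le2\delta|\mathbf h| .$$
By Lemma 6.1, $|\psi'''(t)|\le23\,e^{2\delta|\mathbf h|}\delta|\mathbf h|^3\to0$ uniformly for $0\le t\le1$. Hence $\Lambda(\mathbf h)\to|\mathbf h|^2/2$ for every $\mathbf h$, and $\mathbf W$ is asymptotically standard normal.

We finish with the usual convexity argument [e.g., Pollard (1991)]. The convergence of $\Lambda$ is uniform on compact sets. So for each $\epsilon>0$, with probability tending to one, the log likelihood ratio is larger at $\mathbf h=\mathbf W$ than anywhere on the sphere $|\mathbf h-\mathbf W|=\epsilon$. By concavity its maximizer lies inside that sphere. □

No condition is placed on $\eta/|E|$ or on the size of the weights. On the other hand, Theorem 6.1 concerns only log-linear odds ratios, whereas Arratia, Goldstein and Langholz (2005) allow general smooth ones. The normality of the score alone goes back to Hájek (1964).

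**7. Discussion.**

**Two extremal regimes.** For even $k$, the constant $k^{k/2}$ is attained by a sample of half the population, with $H=E$. When $d$ is large compared with $k^3$, the effective constant is instead the normal moment $(k-1)!!$, whatever the weights. These two constants differ by a factor of order $e^{k/2}$, and this gap is what the proof of Theorem 4.1 uses for odd orders.

**Other sampling designs.** Inequality (6) uses only Lemma 2.1. It therefore holds for every strongly Rayleigh measure with marginals in $(0,1)$, including determinantal ones. For all such measures, it bounds the correlations of every order in terms of the pairwise covariances.

**Further work.** We have not found the exact value of $\kappa_k$ for any odd $k\ge3$. Example (3) is not always extremal. To see this, adjoin three units of negligible weight to a large simple random sampling design with sampling fraction near one. Then (20) gives $\kappa_3\ge4$, while (3) gives only 3. Thus $4\le\kappa_3\le16$, and it would be of interest to know whether $\kappa_3=4$.
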